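\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[a4paper]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}[1]{\mathbf{1}(#1)}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\begin{center}
\bf \Large Counting Submodular Functions: Faces, Extreme Rays, and Independence Structures
\end{center}

\centerline{Claude. Autonomous unpublished manuscript}

\begin{abstract}
We study the cone of submodular functions on $n$ elements and ask how
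many extreme rays it has, and how complicated they can be. The number
of rays is $2^{(\gamma + o(1)) 2^n}$ for a constant $\gamma \in
[\frac14, 3]$. This removes a factor of $\log n$ from the exponent of
the previous upper bound and settles the order of growth. The same
law, with constants of their own, governs the faces of the cone and
the conditional independence structures of $n$ discrete random
variables. Furthermore, the largest ratio of two nonzero second
differences of an extreme function is $2^{\Theta(2^n)}$, and so is the
factor needed to turn an exact Shannon-type implication into an
approximate one. The proofs resemble arguments on mixtures and ties
from the theory of consistent scoring functions.
\end{abstract}

\section{Introduction} \label{sec:introduction}

Submodular functions express diminishing returns. They arise as rank
functions in combinatorial optimization, as convex games in economics
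(after a change of sign), and as entropies in probability. On a ground
set of $n$ elements they form a polyhedral cone, so a linear
inequality holds for all of them as soon as it holds on the extreme
rays. The problem of understanding these rays was raised by
\citet{Edmonds1970} and \citet{Shapley1971}.

Criteria for extremality are available in \citet{Nguyen1978} and
\citet{StudKroupa2016}, but even the number $r_n$ of rays has been
elusive. It equals 37 for $n = 4$ and 117\,978 for $n = 5$
\citep{Studetal2000}, and for $n = 6$ only a partial enumeration has
been achieved \citep{Csirmaz2025}. Recently, \citet{Lohoetal2025}
obtained the lower bound $r_n \ge 2^{2^{n-2}}$. The best upper bound
known to us derives from the upper bound theorem of
\citet{McMullen1970} and gives $\log r_n = O(2^n \log n)$, which
leaves the order of $\log r_n$ open. A related question concerns the
size of the coefficients. \citet{KenigSuciu2022} show that any
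implication between conditional independence statements that follows
from the Shannon inequalities also holds approximately, with errors
amplified by a factor of at most $(2^n)!$, whereas their lower bound
on this factor is 3.

Our tools have parallels in forecast evaluation. \citet{BrehGneit2021} study
scoring functions for predictive intervals by following expected
scores along mixtures of distributions, and they use this idea in two
ways. First, if some report is optimal for all components of a
mixture, then the optimal set of the mixture is the intersection of
their optimal sets. Second, a tie between two reports along a mixture
path forces a linear relation between their scores, and enough ties
leave a single scoring function, up to equivalence. Our upper bound on
the number of faces can be phrased in terms of the first principle, and
our construction of extreme functions resembles the second.

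Section~\ref{sec:scoring} introduces the cone and states our two
tools in the form needed. The main results are in
Section~\ref{sec:results}, where we treat faces, extreme rays, and
conditional independence structures in turn, and then determine how
large extreme functions can be. Section~\ref{sec:discussion} discusses
what remains open. Proofs are collected in the Appendix.

\section{Submodular functions and consistent scores} \label{sec:scoring}

Let $N$ be a set with $n \ge 2$ elements, usually $[n] = \{1, \ldots,
n\}$. We write $K + i$ for $K \cup \{i\}$ and $K - i$ for $K \setminus
\{i\}$. The \textit{marginal} of $f : 2^N \to \real$ in direction $i
\notin K$ is $\partial_i f(K) = f(K+i) - f(K)$. A \textit{square}
$\sigma = (ij|K)$ consists of a set $K \subset N$ and an unordered
pair of distinct elements $i, j \notin K$. Its \textit{slack} is
\[
\Delta_{ij|K} f = \partial_i f(K) - \partial_i f(K+j)
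= f(K+i) + f(K+j) - f(K) - f(K+i+j).
\]
Thus $\Delta_\sigma f = \langle f, v_\sigma \rangle$ for an integer
vector $v_\sigma$ with $2^n$ entries, of which four are $\pm 1$ and
the others vanish. The function $f$ is \textit{submodular} if all
slacks are nonnegative, and \textit{modular} if all slacks are zero,
i.e.\ if $f(S) = a + \sum_{i \in S} a_i$. Modulo modular functions,
the submodular functions form a pointed polyhedral cone $\cC_n$ of
dimension $D = 2^n - n - 1$.

\begin{definition}
A square $\sigma$ is \textit{tight} for $f$ if $\Delta_\sigma f = 0$.
The \textit{face} of a submodular function $f$ consists of the
submodular functions for which all tight squares of $f$ are tight. The
function $f$ is \textit{extreme} if it is not modular and every member
of its face equals $cf$ plus a modular function, for some $c \ge 0$.
\end{definition}

These sets are the faces of $\cC_n$ in the usual sense, and the
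extreme functions span its extreme rays. Up to a modular term, every
submodular function is a sum of extreme functions from its face.

\begin{example}[two extreme functions] \label{ex:extreme}
For $J \subseteq N$ let $s_J(S) = \one{S \cap J \ne \emptyset}$. Then
$s_N$ is extreme. To see this, take $g$ in its face and add a modular
function so that $g(\emptyset) = 0$ and $\partial_i g(N-i) = 0$ for
all $i$. As all squares with $K \ne \emptyset$ are tight, $\partial_i
g(K) = 0$ for $K \neq \emptyset$, whence $g = g(N) s_N$.

On $N = [4]$ the function $h(S) = \min(2, |S| + \one{1 \in S})$ is
extreme, too. The same argument gives $g(K) = g(N)$ whenever $h(K) =
2$. The tight squares $(23|\emptyset)$, $(24|\emptyset)$, and
$(34|\emptyset)$ then yield $g(\{k\}) = g(N)/2$ for $k = 2, 3, 4$.
\end{example}

We now regard a square as an outcome, a member of $\cC_n$ as a report,
and the slack as a scoring function. For a distribution $F$ on the
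squares, this score is strictly consistent for the functional
\[
T(F) = \arg\min_{f \in \cC_n} \E_F \Delta_\sigma f
= \{ f \in \cC_n : \langle f, \E_F v_\sigma \rangle = 0 \}.
\]
Since the report $f = 0$ is always optimal, we have
\begin{equation} \label{eq:cxls}
T(\lambda F_1 + (1-\lambda) F_0) = T(F_0) \cap T(F_1)
\qquad \text{for } \lambda \in (0,1).
\end{equation}
This is the refined convex level sets (CxLS$^*$) property of
\citet{Fissetal2021}, as used by \citet{BrehGneit2021}. It shows that
a face can be recovered from the mean of $v_\sigma$ under a single
mixture of its tight squares. Far fewer means than sets of squares
arise in this way, which leads to the following inequality.

\begin{prop}[mixtures] \label{pr:mixtures}
For every $q \in (0,1)$,
\[
\sum_A \left( \frac{q^4}{1-q^4} \right)^{\codim A}
\le \left( \frac{1+q}{1-q} \right)^{2^n},
\]
where the sum extends over all faces $A$ of $\cC_n$.
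\end{prop}

The encoding of faces by sums of the vectors $v_\sigma$ underlies the
imsets of \citet{Studeny2005}. A counting argument of a similar kind
was used by \citet{Grahametal1980} for the faces of the metric cone.

Our second tool joins two extreme functions into one. The
construction is a variant of the inductive step of
\citet{Lohoetal2025}. We prove it by a tie along a mixture path, which
fixes the relative scale of the two parts.

\begin{prop}[ties] \label{pr:ties}
Let $f_0$ and $f_1$ be extreme functions on $N$, and let $e \notin N$.
Suppose that for some $i \in N$ no set $K \subseteq N - i$ both
minimizes $\partial_i f_0$ and maximizes $\partial_i f_1$. Then there
are $\lambda \in (0,1)$, a modular function $w$ on $N$, and an extreme
function $f$ on $N + e$ such that
\[
f(S) = (1-\lambda) f_0(S) \quad \text{and} \quad
f(S+e) = \lambda f_1(S) + w(S) \qquad \text{for } S \subseteq N.
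\]
\end{prop}

\section{Orders of growth} \label{sec:results}

We write $\varphi_n$ for the number of faces of $\cC_n$, including the
apex and the cone itself, and $r_n$ for the number of extreme rays.
Logarithms are to base 2. Table~\ref{tab:counts} summarizes the three
counting results.

\begin{table}[t]
\centering
\caption{Known values for $n = 4$, and bounds on the limit of $2^{-n}$
times the logarithm of the count. The existence of the limits and the
upper bounds are proved here. The lower bounds also use published
results, as explained in the text. \label{tab:counts}}
\medskip
\begin{tabular}{lrcc}
\midrule
Objects & $n = 4$ & Lower bound & Upper bound \\
\midrule
Faces & 22\,108 & 0.90 & 3.54 \\
Extreme rays & 37 & 0.25 & 3.00 \\
Independence structures & 18\,478 & 0.88 & 3.54 \\
\midrule
\end{tabular}
\end{table}

\subsection{Faces}

The faces of $\cC_n$ correspond to the normal fans of generalized
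permutohedra, or equivalently, to the submodular rank tests of
\citet{Mortonetal2009}. Listing the tight squares of a face takes
$\binom{n}{2} 2^{n-2}$ bits, and listing a linearly independent set of
them takes on the order of $2^n \log n$ bits. In fact, a bounded number
of bits per subset of $N$ is enough.

\begin{theorem} \label{th:faces}
For $n \ge 2$ we have $\varphi_n \le 11.6^{2^n}$ and $\varphi_{n+1}
\ge \varphi_n^2$. Hence $2^{-n} \log \varphi_n$ converges to a limit
in $(0, 3.54]$.
\end{theorem}

As the sequence is non-decreasing, the value $\varphi_4 = 22\,108$
\citep{Mortonetal2009} shows that the limit exceeds $0.90$.

\subsection{Extreme rays}

Rays have large codimension, so Proposition~\ref{pr:mixtures} gives a
better constant for them. Combined with Proposition~\ref{pr:ties}, it
yields our main result.

\begin{theorem} \label{th:rays}
For $n \ge 4$,
\[
2^{n-4} \le \log r_n \le 3 \cdot 2^n + n^2 + 4.
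\]
Moreover, the limit $\gamma = \lim_{n \to \infty} 2^{-n} \log r_n$
exists.
\end{theorem}

The lower bound is included to keep the argument self-contained. The
stronger bound of \citet{Lohoetal2025} gives $\gamma \ge \frac14$.
Thus $\gamma \in [\frac14, 3]$, and their bound is optimal up to a
constant factor in the exponent.

\subsection{Conditional independence structures}

Let $X = (X_1, \ldots, X_n)$ be a random vector with finitely many
values. Its entropy function $S \mapsto H(X_S)$ is submodular, and the
slack at $(ij|K)$ is the conditional mutual information $I(X_i; X_j
\,|\, X_K)$. The \textit{independence structure} of $X$ is the set of
tight squares. By the chain rule, it determines all conditional
independence statements about disjoint subvectors of $X$. Let $c_n$
denote the number of such structures. Their superexponential growth is
discussed in \citet{Studeny2005}, and we can now identify its order.

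\begin{theorem} \label{th:CI}
For $n \ge 2$ we have $c_n \le 11.6^{2^n}$ and $c_{n+1} \ge c_n^2$.
Hence $2^{-n} \log c_n$ converges to a limit in $(0, 3.54]$.
\end{theorem}

The classification for four variables gives $c_4 = 18\,478$
\citep{Matus1999, Simecek2006}, so this limit exceeds $0.88$.

\subsection{Size of extreme functions}

Let $\kappa_n$ be the largest ratio of two nonzero slacks of an
extreme function on $n$ elements. This ratio is unaffected by scaling
and by modular terms. If it is large, then every integer-valued
function on the ray takes large values. The counts above do not force
any growth of $\kappa_n$, since bounded integer slacks leave room for
$2^{\Theta(2^n)}$ functions. Nevertheless, the growth is doubly
exponential.

\begin{theorem} \label{th:size}
There is a constant $c > 0$ such that $c \, 2^n \le \log \kappa_n \le
2^n$ for all sufficiently large $n$.
\end{theorem}

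The proof arranges ties along a long path in the Boolean lattice. Each
tie passes a scale on to the next vertex, and at a fixed proportion of
the vertices the scale is forced to double.

We say that a set $\Sigma$ of squares \textit{implies} a square $\tau$
if $\tau$ is tight for every submodular function for which all members
of $\Sigma$ are tight. Every submodular function differs from a
polymatroid by a modular function, so these are the implications that
follow from the Shannon inequalities.

\begin{cor} \label{co:relax}
The smallest constant $\kappa$ such that
\begin{equation} \label{eq:relax}
\Delta_\tau f \le \kappa \sum_{\sigma \in \Sigma} \Delta_\sigma f
\end{equation}
for all submodular $f$ on $n$ elements, whenever $\Sigma$ implies
$\tau$, is $\kappa = \kappa_n = 2^{\Theta(2^n)}$.
\end{cor}

Squares are special cases of the statements considered by
\citet{KenigSuciu2022}. Hence the doubly exponential nature of their
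upper bound cannot be avoided.

\section{Discussion} \label{sec:discussion}

A submodular function is specified by $2^n$ numbers, subject to about
$n^2 2^{n-3}$ inequalities. Our results show that the order of the
logarithm of each count, and of $\log \kappa_n$, depends on the first
of these quantities only. The reason for the upper bounds is that each
inequality involves just four values, so that a mixture of tight
inequalities has a short description. The lower bounds show that a
fixed proportion of the lattice can be used to store independent
choices, or to amplify a scale.

We have not determined any of the limits in Table~\ref{tab:counts},
and we do not know whether they differ from each other. Nor do we know
whether $2^{-n} \log \kappa_n$ converges. Finally, the extreme
functions in Theorem~\ref{th:size} need not be entropy functions.
Corollary~\ref{co:relax} therefore describes what can be derived from
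the Shannon inequalities, and the optimal factor for entropy functions
might be smaller.

\section*{Appendix: Proofs}

\subsection*{Proof of Proposition \ref{pr:mixtures}}

Let $A$ be a face of codimension $k$. The vectors $v_\sigma$ of the
squares that are tight on all of $A$ span a space of dimension $k$. Fix
a basis $v_{\sigma_1}, \ldots, v_{\sigma_k}$ among them. Then $A$
consists of the $f \in \cC_n$ for which $\sigma_1, \ldots, \sigma_k$
are tight. For a vector $m = (m_1, \ldots, m_k)$ of positive integers,
put
\[
v(A,m) = m_1 v_{\sigma_1} + \cdots + m_k v_{\sigma_k} \in \Z^{2^n}.
\]
Applying \eqref{eq:cxls} to the mixture of the point masses at
$\sigma_1, \ldots, \sigma_k$, with weights proportional to $m$, we get
\[
A = \{ f \in \cC_n : \langle f, v(A,m) \rangle = 0 \}.
\]
This also holds for $k = 0$, where $m$ is empty and $v(A,m) = 0$. Thus
$v(A,m)$ determines $A$, and by linear independence it then determines
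$m$. So the map $(A,m) \mapsto v(A,m)$ is injective. Since $\| v(A,m)
\|_1 \le 4 (m_1 + \cdots + m_k)$, we obtain
\[
\sum_A \left( \frac{q^4}{1-q^4} \right)^{\codim A}
= \sum_A \sum_m q^{4 (m_1 + \cdots + m_k)}
\le \sum_{v \in \Z^{2^n}} q^{\|v\|_1}
= \left( \frac{1+q}{1-q} \right)^{2^n}.
\]

\subsection*{Proof of Proposition \ref{pr:ties}}

For $j \in N$ and $\lambda \in [0,1]$ let
\begin{equation} \label{eq:w}
w_j(\lambda) = \min_{K \subseteq N - j}
\left[ (1-\lambda) \, \partial_j f_0(K) - \lambda \, \partial_j f_1(K) \right].
\end{equation}
If $w_i$ were affine, then a minimizer at $\lambda = \frac12$ would
also be a minimizer at $\lambda = 0$ and $\lambda = 1$, contrary to
the assumption. Hence there is a $\lambda \in (0,1)$ at which two sets
$K$ and $K'$, with distinct affine functions, tie for the minimum. Let
$\alpha = \partial_i f_0(K) - \partial_i f_0(K')$ and $\beta =
\partial_i f_1(K) - \partial_i f_1(K')$. Then $(1-\lambda) \alpha =
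\lambda \beta$ and $(\alpha, \beta) \ne (0,0)$, so both $\alpha$ and
$\beta$ are nonzero.

Define $f$ as in the statement, with this $\lambda$ and $w(S) =
\sum_{j \in S} w_j(\lambda)$. The slack of $f$ at a square $(je|S)$
equals
\[
(1-\lambda) \, \partial_j f_0(S) - \lambda \, \partial_j f_1(S) - w_j(\lambda) \ge 0,
\]
and all other slacks are positive multiples of slacks of $f_0$ or
$f_1$. So $f$ is submodular and not modular.

Let $g$ be in the face of $f$. As $f_0$ and $f_1$ are extreme, we may
subtract a modular function on $N + e$ to achieve
\[
g(S) = a_0 (1-\lambda) f_0(S), \qquad
g(S+e) = a_1 \lambda f_1(S) + \sum_{j \in S} b_j,
\]
where $a_0, a_1 \ge 0$. For every minimizer $S$ in \eqref{eq:w} the
square $(je|S)$ is tight, which gives
\[
b_j = a_0 (1-\lambda) \, \partial_j f_0(S) - a_1 \lambda \, \partial_j f_1(S).
\]
For $j = i$ this holds with both $S = K$ and $S = K'$. Therefore $a_0
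(1-\lambda) \alpha = a_1 \lambda \beta$, and so $a_0 = a_1$. It follows
that $b_j = a_0 w_j(\lambda)$ for all $j$, whence $g = a_0 f$.

\subsection*{Proof of Theorem \ref{th:faces}}

For $q = 2^{-1/4}$ the left-hand side in
Proposition~\ref{pr:mixtures} equals $\varphi_n$, and $(1+q)/(1-q) <
11.6 < 2^{3.54}$. Given submodular $f_0$ and $f_1$ on $N$, define $f$
on $N + e$ by $f(S) = f_0(S)$ and $f(S+e) = f_1(S) - M |S|$. For large
$M$ this function is submodular, and its tight squares determine those
of $f_0$ and $f_1$. Hence $\varphi_{n+1} \ge \varphi_n^2$. The
sequence $2^{-n} \log \varphi_n$ is thus non-decreasing and bounded,
and it is positive because $\varphi_2 = 2$.

\subsection*{Proof of Theorem \ref{th:rays}}

\paragraph{Step 1} We prove the upper bound. Let $P = 2^n$ and $q = 1
- 1/P$. Rays have codimension $P - n - 2$, and we have $1 + q \le 2$,
$1 - q^4 \le 4/P$, and $q^{-P} \le 4$. Proposition~\ref{pr:mixtures}
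gives
\[
r_n \le (2P)^P \left( \frac{4}{P} \right)^{P-n-2} q^{-4P}
\le 8^P \left( \frac{P}{4} \right)^{n+2} 2^8
= 2^{3P + n^2 + 4}.
\]

\paragraph{Step 2} Next we find classes to which
Proposition~\ref{pr:ties} can be applied repeatedly. Fix $m \ge 2$, an
element $i \in [m]$, and a family $\cD$ of subsets of $[m] - i$. For
$n \ge m$ let $\cE_n = \cE_n(i, \cD)$ be the set of rays of $\cC_n$
whose functions $f$ have the following two properties:
\begin{itemize}
\item if $K$ maximizes $\partial_i f$, then $K \cap [m] \in \cD$;
\item if $K$ minimizes $\partial_i f$, then $K \cap [m] \notin \cD$.
\end{itemize}
Any ordered pair $f_0, f_1$ from $\cE_n$ satisfies the assumption of
Proposition~\ref{pr:ties}. Let $f$ be the resulting function, with $e
= n+1$, and recall that $\partial_i f$ is non-increasing. If $K
\subseteq [n] - i$ or $K + e$ maximizes $\partial_i f$, then so does
$K$, and hence $K$ maximizes $\partial_i f_0$. If $K$ or $K + e$
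minimizes $\partial_i f$, then so does $K + e$, and hence $K$
minimizes $\partial_i f_1$. Thus $f$ belongs to $\cE_{n+1}$. Its ray
determines the rays of $f_0$ and $f_1$, so $|\cE_{n+1}| \ge
|\cE_n|^2$. Consequently,
\begin{equation} \label{eq:class}
2^{-n} \log r_n \ge 2^{-m} \log |\cE_m(i, \cD)| \qquad \text{for } n \ge m.
\end{equation}
Both functions in Example~\ref{ex:extreme}, with $N = [4]$, belong to
$\cE_4(1, \{\emptyset\})$. This proves the lower bound.

\paragraph{Step 3} It remains to show convergence. Every extreme $f$
on $[m]$ has a non-constant marginal $\partial_i f$. It therefore
belongs to $\cE_m(i, \cD)$, where $\cD$ is the family of maximizers of
$\partial_i f$, and this family is closed under taking subsets. By the
theorems of Sperner and Dilworth, the subsets of $[m] - i$ can be
partitioned into $B = \binom{m-1}{\lfloor (m-1)/2 \rfloor}$ chains,
each with at most $m$ members. As $\cD$ meets every chain in an
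initial segment, there are at most $m (m+1)^B$ possible pairs $(i,
\cD)$. Applying \eqref{eq:class} to the largest class, we get
\[
\liminf_{n \to \infty} 2^{-n} \log r_n
\ge 2^{-m} \log r_m - O\!\left( \frac{\log m}{\sqrt{m}} \right).
\]
Taking the upper limit as $m \to \infty$ completes the proof.

\subsection*{Proof of Theorem \ref{th:CI}}

An independence structure is the set of tight squares of a submodular
function, so $c_n \le \varphi_n$. For the second claim, take random
vectors $X$ and $X'$ of length $n$, and encode the values of each
$X_i'$ in a cyclic group $\Z_k$. Let $U$ be uniform on $\Z_k^n$, and
let $X$, $X'$, and $U$ be independent. Put
\[
W_i = (X_i, X_i' + U_i) \quad \text{for } i \in [n], \qquad W_{n+1} = (X, U).
\]
The variables $X_i' + U_i$ are independent of each other and of $X$.
Given $W_{n+1}$, the vector $X$ is constant and $X' + U$ is a shift of
$X'$. Hence for every square $(ij|K)$ on $[n]$,
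\begin{align*}
I(W_i; W_j \,|\, W_K) & = I(X_i; X_j \,|\, X_K), \\
I(W_i; W_j \,|\, W_K, W_{n+1}) & = I(X_i'; X_j' \,|\, X_K').
\end{align*}
So the structure of $W$ determines those of $X$ and $X'$, and $c_{n+1}
\ge c_n^2$. Since $c_2 = 2$, the limit exists and is positive.

\subsection*{Proof of Theorem \ref{th:size}}

For the upper bound, normalize an extreme function so that it vanishes
on all sets with at most one element. Its remaining $D$ values solve
$D - 1$ independent homogeneous equations, whose integer coefficient
vectors have Euclidean norm at most 2. By Cramer's rule and Hadamard's
inequality, the ray contains an integer-valued function bounded by
$2^{D-1}$ in absolute value. Its nonzero slacks lie in $[1, 2^{D+1}]$,
and $D + 1 \le 2^n$.

For the lower bound we use the snake-in-the-box theorem
\citep{Evdokimov1969, AbbottKatch1991}. It states that there is a
constant $c_0 > 0$ such that, for every $d \ge 1$, the graph of the
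$d$-dimensional cube contains an induced path with at least $c_0 2^d$
edges. We proceed in four steps.

\paragraph{Step 1} We choose a path. Write $N$ as the disjoint union
of $I = \{0,1,2,3\}$ and a set $Z$ with $n - 4$ elements. Let $z_0,
\ldots, z_L$ be an induced path in the cube $2^Z$, where $L \ge c_0
2^{n-4} - 2$ is a multiple of 3. Edge $t$ joins $z_{t-1}$ and $z_t$.
It goes \textit{up} if $z_{t-1} \subset z_t$, and \textit{down}
otherwise. We call $t \in \{1, \ldots, L\}$ \textit{doubling} if $t
\equiv 2 \pmod 3$ and the edges $t-1$ and $t$ go the same way.

Consecutive edges change different elements of $Z$. If we replace
every $z_t$ by its symmetric difference with one uniformly random
subset of $Z$, then two consecutive edges go the same way with
probability $\frac12$. We may therefore assume that at least $L/6$
indices are doubling.

Give edge $t$ the \textit{color} $i_t = t \bmod 4 \in I$. For $i \in
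I$ and $z \subseteq Z$ put $\ell_i(z) = |z|$, except that both
endpoints of a path edge of color $i$ receive the average of their two
cardinalities. As the path is induced, distinct path edges of color
$i$ are disjoint and are not joined by an edge of the cube. Hence
\begin{equation} \label{eq:level}
\ell_i(z + e) - \ell_i(z) \ge \tfrac12,
\end{equation}
unless $z$ and $z + e$ form a path edge of color $i$, in which case
the difference is zero.

\paragraph{Step 2} We place a function on $I$ at each vertex. For a
submodular $u$ on $I$ and $S \subseteq I - i$ let
\[
\delta_i u(S) = \partial_i u(\emptyset) - \partial_i u(S),
\qquad \rho_i u = \delta_i u(I - i),
\]
so that $0 \le \delta_i u(S) \le \rho_i u$. The reflection $\bar u(S) =
u(I \setminus S)$ is submodular, and
\begin{equation} \label{eq:reflect}
\delta_i \bar u((I-i) \setminus S) = \partial_i u(S) - \partial_i u(I - i),
\qquad \rho_i \bar u = \rho_i u.
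\end{equation}
We write $u^{(t)} = u$ if $t = 0$ or edge $t$ goes up, and $u^{(t)} =
\bar u$ if edge $t$ goes down.

For $t = 0, \ldots, L$ let $p_t = s_I$ if $t$ is not doubling. If $t$
is doubling, let $p_t = s_{I-k} + s_{I-l}$, where $\{k,l\} = I
\setminus \{i_t, i_{t+1}\}$. Put $u_t = 2^t p_t^{(t)}$. In either case
$\rho_i p_t \le 2$ for all $i$, and $\delta_{i_t} p_t(S) \ge 1$ for
all nonempty $S \subseteq I - i_t$. Therefore,
\begin{equation} \label{eq:feasible}
\delta_i u_t^{(t)}(S) \ge \delta_i u_{t-1}^{(t)}(S)
\qquad \text{for } 1 \le t \le L, \ i = i_t, \ S \subseteq I - i.
\end{equation}
Indeed, both sides vanish for $S = \emptyset$, and otherwise $2^t$
lies between them.

\paragraph{Step 3} We assemble a submodular function on $N$. Let $U_z
= u_t$ if $z = z_t$, and $U_z = 0$ if $z$ is not on the path. Let $S_t
= \emptyset$ if edge $t$ goes up, and $S_t = I - i_t$ if it goes down.
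Put $o_i(z) = \partial_i U_z(S_t)$ if $z$ is an endpoint of an edge
$t$ of color $i$, and $o_i(z) = 0$ otherwise. For $S \subseteq I$ and
$z \subseteq Z$ define
\[
f(S \cup z) = U_z(S) - \sum_{i \in S} \left( o_i(z) + M \ell_i(z) \right) - M' |z|^2.
\]
A square whose pair lies in $I$ has the slack that it has for $U_z$.
For $i \in I$ and $e \in Z$, the slack at $(ie \,|\, S \cup z)$ is
\[
\left[ \partial_i U_z(S) - o_i(z) \right]
- \left[ \partial_i U_{z+e}(S) - o_i(z+e) \right]
+ M \left( \ell_i(z+e) - \ell_i(z) \right).
\]
By \eqref{eq:level} this is positive for large $M$, unless $z$ and
$z+e$ form an edge $t$ of color $i$. In that case the slack equals
$\delta_i u_t(S) - \delta_i u_{t-1}(S)$ if the edge goes up. If it
goes down, then by \eqref{eq:reflect} the slack equals $\delta_i \bar
u_t(S') - \delta_i \bar u_{t-1}(S')$, where $S' = (I-i) \setminus S$.
Both expressions are nonnegative by \eqref{eq:feasible}, and they
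vanish for $S = S_t$. These zeros are the ties that link neighboring
vertices.

Finally, the last term of $f$ contributes $2M'$ to the slack of every
square whose pair lies in $Z$, and nothing to the other slacks. Having
fixed $M$, we choose $M'$ so large that $f$ is submodular.

\paragraph{Step 4} We show that growth is forced throughout the face
of $f$. Let $g$ be in this face, and put $g_t(S) = g(S \cup z_t)$ for
$S \subseteq I$. Then $g_t^{(t)}$ is in the face of $p_t$. Along edge
$t$, with $i = i_t$, the marginal of $g$ in direction $i$ at the lower
vertex is at least that at the upper vertex, with equality at $S_t$.
Subtracting this equality, and using \eqref{eq:reflect} if the edge
goes down, we find that
\begin{equation} \label{eq:transfer}
\delta_i g_t^{(t)}(S) \ge \delta_i g_{t-1}^{(t)}(S)
\qquad \text{for } i = i_t, \ S \subseteq I - i.
\end{equation}
Define $x_t = \rho_{i_{t+1}} g_t$, where $i_{L+1} = (L+1) \bmod 4$.

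If $t$ is not doubling, then Example~\ref{ex:extreme} shows that
$g_t^{(t)}$ equals $x_t s_I$ plus a modular function. In particular,
$x_t$ is a slack of $g$, and $\rho_i g_t = x_t$ for all $i$. For $t \ge
1$, inequality \eqref{eq:transfer} with $S = I - i_t$ gives $x_t \ge
x_{t-1}$.

Now let $t$ be doubling. Write $a = i_t$, $b = i_{t+1}$, and $\{k,l\}
= I \setminus \{a,b\}$, and let $\Delta$ denote slacks of $g_t^{(t)}$.
The index $t - 1$ is not doubling, and the edges $t-1$ and $t$ go the
same way. Hence $g_{t-1}^{(t)}$ equals $x_{t-1} s_I$ plus a modular
function, and \eqref{eq:transfer} with $S = \{k\}$ and $S = \{l\}$
yields
\[
\Delta_{ak|\emptyset} \ge x_{t-1}, \qquad \Delta_{al|\emptyset} \ge x_{t-1}.
\]
The squares $(kl|\emptyset)$, $(ak|b)$, and $(al|b)$ are tight for
$p_t$, and hence for $g_t^{(t)}$. Inserting these three zeros into the
identity
\[
\Delta_{ij|\emptyset} + \Delta_{ij'|j} = \Delta_{ij'|\emptyset} + \Delta_{ij|j'},
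\]
which holds for distinct $i$, $j$, and $j'$, we obtain
\[
\Delta_{bl|k} \ge \Delta_{bl|\emptyset}, \qquad
\Delta_{bk|\emptyset} \ge \Delta_{ak|\emptyset}, \qquad
\Delta_{bl|\emptyset} \ge \Delta_{al|\emptyset}.
\]
It follows that
\[
x_t \ge \delta_b g_t^{(t)}(\{k,l\})
= \Delta_{bk|\emptyset} + \Delta_{bl|k}
\ge \Delta_{ak|\emptyset} + \Delta_{al|\emptyset} \ge 2 x_{t-1}.
\]

Altogether, $x_L \ge 2^{L/6} x_0$ for every $g$ in the face of $f$.
Neither $0$ nor $L$ is doubling, so $x_0$ and $x_L$ are slacks of $g$.
The slack $x_0$ of $f$ itself equals 1, so it is positive for some
extreme function in the face of $f$. Hence $\log \kappa_n \ge L/6$,
which proves the theorem.

\subsection*{Proof of Corollary \ref{co:relax}}

Suppose that $\Sigma$ implies $\tau$, and let $g$ be extreme. If all
members of $\Sigma$ are tight for $g$, then $\Delta_\tau g = 0$.
Otherwise, some $\sigma \in \Sigma$ has positive slack, and
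$\Delta_\tau g \le \kappa_n \Delta_\sigma g$. So \eqref{eq:relax}
holds with $\kappa = \kappa_n$ for extreme functions, and by linearity
for all submodular functions.

Conversely, choose an extreme $g$ and squares with $\Delta_\tau g =
\kappa_n \Delta_\sigma g > 0$. Let $\Sigma$ consist of $\sigma$ and
all tight squares of $g$. A submodular function for which all of
$\Sigma$ is tight equals $cg$ plus a modular function, and tightness
of $\sigma$ forces $c = 0$. Thus $\Sigma$ implies $\tau$, and
\eqref{eq:relax} with $f = g$ gives $\kappa \ge \kappa_n$.

\end{document}
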